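\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\intK}{\operatorname{int}K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title[A sharp threshold for the planning master equation]{A sharp uniqueness threshold for the master equation of the finite state space planning problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the master equation of the mean field planning problem in finite state space with a common noise, in the whole space or in a compact convex set such as the simplex. The coefficients are only continuous and monotone, with the growth of a Hamiltonian of order $q>1$. We prove that a solution exists for every $q$, that it is unique if $q$ exceeds the golden ratio, and that uniqueness can fail for every other $q$. We also show that convergence in the sense of graphs is a sufficient initial condition when $q>2$, but not when $q=2$.
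\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper deals with the master equation of the mean field planning problem, when the state space is finite and the players are subject to a common noise. Our aim is to determine when monotonicity and coercivity alone make this equation well posed.

\subsection*{General introduction}
In the planning problem, introduced by Lasry and Lions \cite{lions}, the terminal cost of a mean field game is replaced by a target for the terminal distribution of the players. In a continuous state space and without common noise, equilibria solve a forward-backward system, which has been studied in \cite{lions,porretta,gmst,ops}. In finite state space, Averboukh and Volkov \cite{av} showed that there may be no equilibrium when the set of actions is compact. A different constraint, which bears on the terminal state of each player, is considered in \cite{cdv}. With a common noise, one is led to the master equation.

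\subsection*{The master equation approach}
Let $t$ be the remaining time and $x\in K\subset\R^d$ the distribution of the players. The value function solves
\begin{equation}\label{me}
\partial_tU+(F(x,U)\cdot\nabla_x)U+\lambda\big(U-S^*U(t,Tx)\big)=G(x,U)\quad\text{in }(0,\infty)\times K.
\end{equation}
At the times of a Poisson process of intensity $\lambda\ge0$, the population is moved by the affine map $T$, whose linear part is $S$; see \cite{remarks}. The target $x_0$ is imposed by a singular condition at $t=0$.

The closest work is that of Bertucci, Lasry and Lions \cite{bll}. They take $K=\R^d$ and assume that $(G,F)$ is globally Lipschitz, monotone, and strongly monotone in its second variable. They construct a solution by penalization, and state that it is the only one whose graph converges to $\{x_0\}\times\R^d$ as $t\to0$. These assumptions force $F$ to grow linearly, and they exclude the usual games on the simplex. We know of no later result on the planning master equation which removes them. For regular initial conditions, weak solutions and less regular coefficients are treated in \cite{monotone,lipschitz,meynard}.

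Here $K$ is either $\R^d$ or a compact convex set, and $(G,F)$ is continuous and monotone. We assume that $F(x,p)$ grows at most like $|p|^{q-1}$, and that it is coercive of this order at the single point $x_0$. The setting of \cite{bll} is a particular case with $q=2$. Let $\phi=(1+\sqrt5)/2$. We prove the following.
\begin{itemize}
\item For every $q>1$, there is a solution whose graph converges to $\{x_0\}\times\R^d$ and whose trajectories reach $x_0$ (Theorem \ref{exist}).
\item It is unique if $q>\phi$, and for every $q$ if $\lambda=0$ (Theorem \ref{unique}).
\item For each $q\in(1,\phi]$, there is an equation with two such solutions, both continuous (Theorem \ref{golden}).
\item The condition on the trajectories is automatic if $q>2$ or $\lambda=0$. It cannot be dropped if $q=2$, even for $F=p$ and $G=0$ (Theorem \ref{graph}).
\end{itemize}
The last example shows that the uniqueness statement in \cite[Theorem 3]{bll} (we refer to the arXiv version) needs an additional condition when $\lambda>0$. Theorem \ref{unique} provides one.

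The threshold has a simple origin. Set $k=1/(q-1)$. A jump at time $t$ has to be corrected at speed $1/t$, so $U(t)$ is of order $t^{-k}$. If $k>1$, the risk of such jumps drives the value $p_t$ along a trajectory to the order $t^{1-k}$. The energy $\int_0|p_t|^qdt$ is then finite exactly when $q(k-1)<1$, that is, when $q^2>q+1$.

Several of our tools come from earlier work. The doubling of variables behind uniqueness goes back to \cite{lions}. Testing the equation against $x-y$ is the idea of the monotone solutions of \cite{monotone}, and our bounds on $\la p,y-x\ra$ are bounds on a Fitzpatrick function \cite{fitz}. Solutions are defined along characteristics in \cite{lipschitz}, and monotone graphs are transported by Hamiltonian flows in \cite{rwol}. The interplay between jumps and a singular terminal condition has been studied for scalar equations in \cite{popier}.

\subsection*{Structure of the paper}
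Section 1 contains the notion of solution, the Cauchy problem and a regularizing effect. Section 2 treats the planning problem. Section 3 shows that the golden ratio is sharp. Section 4 applies the results to games on the simplex.

\section{Notations and preliminary results}
\subsection{Notations}
We translate the variables so that $x_0=0$, except in the example of Theorem \ref{graph}.
\begin{itemize}
\item We set $q'=q/(q-1)$, $k=q'-1$ and $\omega(x)=1+|x|^{q'}$. Note that $kq=q'$.
\item The positive constants $c,C$ may change from line to line.
\item $\partial I_K(x)$ is the outward normal cone to $K$ at $x$.
\item $\mathcal M$ is the set of maximal monotone operators on $\R^d$ with domain in $K$. The operator $A_{x_0}$ has graph $\{x_0\}\times\R^d$.
\item For $A\in\mathcal M$, we set $A[x,y]=\inf\{\la p,x-y\ra: p\in A(x)\}$, with $\inf\emptyset=+\infty$.
\item $N(A)$ and $M(A)$ are the smallest constants in $[0,\infty]$ such that, for all $x,y\in K$ and $p\in A(x)$,
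\[
\la p,y-x\ra\le\omega(x)+N(A)\omega(y),\qquad \la p,y-x\ra\le M(A)\omega(y).
\]
\item For a family $U(t)\in\mathcal M$, we write $N(t)=N(U(t))$ and $J_t=(Id+U(t))^{-1}$.
\end{itemize}
We use the following facts from \cite[Chapter 12]{rw}. The resolvents $(Id+A)^{-1}$ of maximal monotone operators are exactly the firmly nonexpansive maps of $\R^d$. Convergence in the sense of graphs is equivalent to pointwise convergence of the resolvents. A coercive maximal monotone operator is onto. If $u:K\to\R^d$ is continuous and monotone, then $u+\partial I_K\in\mathcal M$. The sum of two maximal monotone operators is maximal if the interiors of their domains meet. Finally, $S^*\circ A\circ T$ is maximal monotone if $A$ is and the range of $T$ meets the interior of the domain of $A$.

\subsection{Assumptions}
The following is assumed in the whole paper.
\begin{itemize}
\item $K$ is either $\R^d$ or compact and convex, and $x_0\in\intK$.
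\item $(G,F):K\times\R^d\to\R^{2d}$ is continuous and monotone.
\item For some $q>1$,
\[
|F(x,p)|\le C(1+|x|+|p|^{q-1}),\quad |G(x,0)|\le C(1+|x|^k),\quad \la F(x_0,p),p\ra\ge c|p|^q-C.
\]
\item $T$ is affine, $T(\intK)\subset\intK$, and $\la F(x,0),n\ra\ge0$ for $n\in\partial I_K(x)$.
\end{itemize}
We fix $\rho\in(0,1]$ such that $K$ contains $\{|x|\le2\rho\}$ and $-\rho K$. We introduce
\[
H(y;x,p)=\la G(x,p),x-y\ra+\la F(x,p),p\ra,
\]
which is affine in $y$.

\begin{Lemma}\label{lemH}
For $x,y\in K$ and $p\in\R^d$,
\begin{align}
H(y;x,p)&\ge\la F(y,0),p\ra+\la G(y,0),x-y\ra,\label{H1}\\
H(y;x,p)&\ge c|p|^q-C\omega(x)-C\omega(y)\quad\text{if }y\in K/2.\label{H2}
\end{align}
Moreover $|G(x,p)|\le C(1+|p|^q)$ if $|x|\le\rho$.
\end{Lemma}
\begin{proof}
Inequality (\ref{H1}) is the monotonicity between $(x,p)$ and $(y,0)$. It implies
\[
\la G(x,p),y-x\ra\le C(|p|^q+\omega(x)+\omega(y)).
\]
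This gives the bound on $G$. Since $-\rho K\subset K$, it also gives $\la G(0,p),x\ra\ge-C(|p|^q+\omega(x))$. For $\theta\in(0,1/2)$, we compare $(x,p)$ with $(0,\theta p)$ and with $(x,0)$, and get
\begin{align*}
H(0;x,p)&\ge\la G(0,\theta p),x\ra+(1-\theta)\la F(0,\theta p),p\ra+\theta\la F(x,0),p\ra\\
&\ge(c\theta^{q-1}-C\theta^q)|p|^q-C_\theta\,\omega(x).
\end{align*}
A small $\theta$ yields (\ref{H2}) for $y=0$. For $y\in K/2$, average this with (\ref{H1}) at $2y$ and use Young's inequality.
\end{proof}

\begin{Lemma}\label{lemA}
Let $A\in\mathcal M$ with $N=N(A)<\infty$, and let $p\in A(x)$. For $y$ in a compact subset of $\intK$, and with constants depending on this subset,
\begin{equation}\label{coer}
c|p|\le\la p,x-y\ra+\omega(x)+CN.
\end{equation}
If $K=\R^d$, then $|p|\le C(1+N)(1+|x|^k)$. The domain of $A$ contains $\intK$.
\end{Lemma}
\begin{proof}
For the two bounds, use the definition of $N$ at the points $y+cp/|p|$ and $x+(1+|x|)p/|p|$. Next let $y\in\intK$. The points $x_\delta=(Id+\delta A)^{-1}y$ stay bounded as $\delta\to0$, and $|y-x_\delta|^2\le\delta(\omega(x_\delta)+N\omega(y))$. Hence $x_\delta\to y$. By (\ref{coer}), $A$ is bounded near $y$. Its graph is closed, so $A(y)\ne\emptyset$.
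\end{proof}

Conversely, if $K=\R^d$ and $A$ grows at most like $|x|^k$, then $N(A)<\infty$, because $\la p,y-x\ra\le\la p',y-x\ra$ for $p'\in A(y)$. If $K$ is compact, $N(u+\partial I_K)<\infty$ for every continuous monotone $u$.

\subsection{Solutions of the master equation}
Without strict monotonicity, $U$ may be multivalued. We therefore define solutions through their characteristics.

\begin{Def}\label{defsol}
A solution on an interval $I$ is a map $U:I\to\mathcal M$, continuous in the sense of graphs, with $N(t)$ locally bounded, such that each point $(\bar x,\bar p)$ of the graph of each $U(\bar t)$ is the endpoint of a characteristic.

A characteristic is a pair $(x_r,p_r)$ defined for $r\in I$, $r\le\bar t$, where $x$ is locally Lipschitz, $p$ is Borel and locally bounded, $p_r\in U(r,x_r)$ for all $r$, $\dot x=F(x,p)$ almost everywhere, and
\begin{equation}\label{char}
\Big[e^{\lambda r}\la p_r,x_r-y_r\ra\Big]_s^t\ge\int_s^te^{\lambda r}\Big(H(y_r;x_r,p_r)-\la p_r,\dot y_r\ra+\lambda U(r)[Tx_r,Ty_r]\Big)dr
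\end{equation}
for all $s<t\le\bar t$ in $I$ and all Lipschitz paths $y:[s,t]\to K$.
\end{Def}

The last term is omitted if $\lambda=0$. It is a Borel function of $r$, and
\begin{equation}\label{jump}
U(r)[Tx,Ty]\ge-C\omega(x)-CN(r)\omega(y).
\end{equation}
Let $(x,p)$ and $(x',p')$ be characteristics of two solutions $U$ and $U'$. Testing each of them with the other and adding, we find
\begin{equation}\label{double}
\Big[e^{\lambda r}\la p_r-p'_r,x_r-x'_r\ra\Big]_s^t\ge\int_s^te^{\lambda r}(\Delta_r+\lambda D_r)\,dr,
\end{equation}
where
\begin{align*}
\Delta&=\la G(x,p)-G(x',p'),x-x'\ra+\la F(x,p)-F(x',p'),p-p'\ra\ge0,\\
D_r&=\inf\{\la v-v',Tx_r-Tx'_r\ra: v\in U(r,Tx_r),\ v'\in U'(r,Tx'_r)\}.
\end{align*}

\begin{Prop}\label{consist}
Let $U$ be a solution. As long as a characteristic stays in $\intK$, $p$ is locally Lipschitz and
\begin{equation}\label{ode}
\dot p_r\in G(x_r,p_r)-\lambda p_r+\lambda S^*U(r,Tx_r)\quad\text{for almost every }r.
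\end{equation}
If $F(x,\cdot)$ is strictly monotone for all $x\in\intK$, then $U$ is a continuous function on $\operatorname{int}I\times\intK$, and (\ref{me}) holds wherever $U$ is differentiable.
\end{Prop}
\begin{proof}
Take $y_r=x_r-\xi$ in (\ref{char}), for small vectors $\xi$. By Lemma \ref{lemA}, the sets $U(r,Tx_r)$ are nonempty, convex, compact and locally uniformly bounded. Hence $p$ is locally Lipschitz, and almost everywhere
\[
\la\dot p-G(x,p)+\lambda p,\xi\ra\ge\lambda\min_{v\in U(r,Tx_r)}\la S^*v,\xi\ra.
\]
This is (\ref{ode}).

Now let $\bar p,\bar p'\in U(t,\bar x)$, and apply (\ref{double}) to two characteristics ending at these points. The left side is nonpositive and $D\ge0$, so $\Delta=0$ almost everywhere. By continuity $\Delta_t=0$, hence $\bar p=\bar p'$. Thus $U$ is single valued and locally bounded with a closed graph, so it is continuous. The equation follows from (\ref{ode}) and the chain rule.
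\end{proof}

\begin{Rem}
The usual solutions satisfy Definition \ref{defsol}. Let $u$ be a $C^1$ monotone solution of (\ref{me}) up to the boundary, with $\la F(x,u),n\ra\ge0$ for $n\in\partial I_K(x)$. If $K=\R^d$, suppose that $|u|\le C(1+|x|^k)$ locally in time. Then $u+\partial I_K$ is a solution, since the chain rule gives (\ref{char}) along the backward trajectories of $F(x,u)$.

If $K=\R^d$ and $F$ is locally Lipschitz, the same holds for locally Lipschitz almost everywhere solutions. Indeed the flow is locally bi-Lipschitz, so (\ref{char}) holds along almost every trajectory, and along all of them by continuity.
\end{Rem}

\subsection{Preliminary results}
We begin with a compactness result.

\begin{Lemma}\label{compact}
Let $(U_n)$ be a sequence of solutions. Suppose that on each compact subinterval of $I$ they are defined for $n$ large, with $N(U_n(t))$ uniformly bounded. Then a subsequence converges to a solution on $I$, in the sense that the resolvents converge locally uniformly.
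\end{Lemma}
\begin{proof}
We work on a compact interval, and consider characteristics whose endpoints stay in a bounded set. If $K=\R^d$, Lemma \ref{lemA} gives $|\dot x|\le C(1+|x|)$. So in both cases
\begin{equation}\label{growth}
\omega(x_r)\le C\omega(\bar x).
\end{equation}
For fixed $|y|\le\rho$, (\ref{H2}), (\ref{char}) and (\ref{jump}) show that
\begin{equation}\label{mono}
r\mapsto e^{\lambda r}\la p_r,x_r-y\ra+Cr
\end{equation}
is nondecreasing. It is bounded from below by the bound on $N$, and from above by its final value. Taking differences in $y$, we see that $p$ is bounded with bounded variation. Hence $x$ is Lipschitz. All these bounds are uniform in $n$.

Since $U_n(t,0)$ is nonempty and bounded, the resolvents are locally bounded. Let $s<t$, $\bar x=J_t\zeta$ and $y=J_s\zeta$. Use (\ref{char}) for a characteristic ending at $(\bar x,\zeta-\bar x)$, with the constant path $y$. As $U_n(s)$ is monotone,
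\[
\la\zeta-\bar x,\bar x-y\ra\ge\la p_s,x_s-y\ra-C(t-s)\ge\la\zeta-y,\bar x-y\ra-C'(t-s).
\]
Therefore $|J_t\zeta-J_s\zeta|^2\le C'(t-s)$. Along a subsequence, the resolvents converge to those of a continuous family $U(t)\in\mathcal M$, and the bound on $N$ passes to the limit.

A point of the graph of $U(\bar t)$ is a limit of points of the graphs of $U_n(\bar t)$. By the theorems of Ascoli and Helly, a subsequence of the corresponding characteristics converges, uniformly for $x$ and at every time for $p$. It remains to pass to the limit in (\ref{char}). If the path $y$ stays in $\intK$, so does $Ty$, and (\ref{coer}) gives
\[
U(r)[Tx_r,Ty_r]\le\liminf_n U_n(r)[Tx^n_r,Ty_r].
\]
Fatou's lemma applies because of (\ref{jump}). For a general path, we use the result for $\theta y$ and let $\theta\uparrow1$, noting that $U(r)[Tx,T(\theta y)]\ge\theta U(r)[Tx,Ty]-C(1-\theta)$.
\end{proof}

\begin{Prop}\label{cauchy}
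Two solutions which agree at some time agree at all later times. If $A\in\mathcal M$ and $M(A)<\infty$, there is a solution on $[s,\infty)$ with $U(s)=A$. For every $t_1>0$, it satisfies $N(t)\le C_{t_1}(1+M(A))$ on $[s,s+t_1]$.
\end{Prop}
\begin{proof}
\emph{Uniqueness.} For two solutions, set
\begin{equation}\label{defm}
m(t)=\sup\Big\{\frac{-\la p-p',x-x'\ra}{\omega(x)+\omega(x')}: p\in U(t,x),\ p'\in U'(t,x')\Big\}.
\end{equation}
This function is nonnegative, lower semicontinuous and locally bounded. By maximality, it vanishes exactly when $U(t)=U'(t)$. From (\ref{double}) and (\ref{growth}) we get $m(t)\le Cm(s)+C\int_s^tm$ on compact intervals, and Gronwall's lemma concludes.

\emph{A discrete scheme.} We may take $s=0$. Let $h>0$ be a time step. For $y\in K$, the quotient $\dist(y-hF(y,0),K)/h$ decreases to $0$ as $h\downarrow0$, since $-F(y,0)$ is in the tangent cone. By Dini's theorem, it is bounded on $K$ by some $\delta=\delta(h)>0$ which tends to $0$. We set $F_h=F+\delta j(p)$, where $j(p)=(|p_i|^{q-2}p_i)_{1\le i\le d}$.

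Let $A^0=A$. Given $A^n\in\mathcal M$ whose domain contains $\intK$, the operator
\[
B^n=e^{-\lambda h}(A^n+\lambda h\,S^*\circ A^n\circ T)
\]
is in $\mathcal M$. For $x\in K$, the operator $(B^n)^{-1}+hF_h(x,\cdot)$ is maximal, strictly monotone and coercive, locally uniformly in $x$. So there is a unique pair $(x',\pi)$, continuous in $x$, such that
\[
\pi\in B^n(x'),\qquad x=x'+hF_h(x,\pi).
\]
We set $u(x)=\pi+hG(x,\pi)$. Denoting by $[\cdot]$ differences between two points, we have
\[
\la[u],[x]\ra=\la[\pi],[x']\ra+h\la[\pi],[F_h]\ra+h\la[G],[x]\ra\ge0.
\]
Hence $A^{n+1}=u+\partial I_K$ is in $\mathcal M$. There are $p'\in A^n(x')$ and $v\in A^n(Tx')$ such that, for $p\in A^{n+1}(x)$ and $y,y'\in K$,
\begin{equation}\label{disc}
\begin{aligned}
\la p,x-y\ra&\ge\la\pi,x'-y'\ra+hH(y;x,\pi)+h\delta\la j(\pi),\pi\ra-\la\pi,y-y'\ra,\\
e^{\lambda h}\la\pi,x'-y'\ra&=\la p',x'-y'\ra+\lambda h\la v,Tx'-Ty'\ra.
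\end{aligned}
\end{equation}

\emph{The bound on $N$.} Let $K$ be compact. Choose $y'\in K$ with $|y-hF(y,0)-y'|\le h\delta$. By (\ref{H1}) and $\la j(\pi),\pi\ra\ge|\pi|-d$, the supremum of $\la p,y-x\ra$ increases by at most $Ch$ at each step.

Let $K=\R^d$, and suppose that $\la p,y-x\ra\le\mu_n\omega(x)+M_n\omega(y)$ on the graph of $A^n$. We take $y'=y$. By convexity,
\[
\omega(x')\le(1+Ch)\omega(x)+Ch|\pi|^q.
\]
A convex combination of (\ref{H2}) and (\ref{H1}) gives, for $\sigma\in(0,1]$,
\[
H(y;x,\pi)\ge c\sigma|\pi|^q-C\sigma\omega(x)-C_\sigma\omega(y),
\]
with $C_\sigma$ nonincreasing in $\sigma$. Choose $\sigma=C'\mu_n$, with $C'\ge1$ so large that the terms in $|\pi|^q$ are absorbed. As long as $C'\mu_n\le1$, the bound then holds for $A^{n+1}$ with
\[
\mu_{n+1}=(1+Ch)\mu_n,\qquad M_{n+1}=(1+Ch)M_n+C_{\mu_0}h.
\]
We start from $\mu_0=e^{-Ct_1}/C'$ and $M_0=M(A)$. In both cases we obtain $N(A^n)\le C_{t_1}(1+M(A))$ for $nh\le t_1$.

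\emph{Convergence.} Iterating the construction backward from a point of a graph gives sequences $x_n$, $p_n\in A^n(x_n)$ and $\pi_n\in B^n(x_n)$, with $x_{n+1}=x_n+hF_h(x_{n+1},\pi_n)$. If $K=\R^d$, then $|\pi_n|\le C(1+|x_n|^k)$, so $(x_n)$ is bounded in both cases. For $|y|\le\rho$, (\ref{disc}) shows that the sequence
\[
\dots,\ e^{\lambda nh}\la p_n,x_n-y\ra,\ e^{\lambda(n+1)h}\la\pi_n,x_n-y\ra,\ e^{\lambda(n+1)h}\la p_{n+1},x_{n+1}-y\ra,\ \dots
\]
decreases by at most $Ch$ at each step. This replaces (\ref{mono}). It follows that $p_n$ and $\pi_n$ are bounded, and that $\sum(|\pi_n-p_n|+|p_{n+1}-\pi_n|)\le C$. In particular, the piecewise constant interpolations of $p_n$ and $\pi_n$ differ by $O(h)$ in $L^1$. The rest of the proof of Lemma \ref{compact} now applies as $h\to0$, with the sum of the relations (\ref{disc}) in place of (\ref{char}).
\end{proof}

The next estimates are used in all that follows.

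\begin{Lemma}\label{basic}
There is $\tau_0\in(0,1]$ with the following property. Let $(x,p)$ be a characteristic of a solution on $[s,t]$, where $0<\tau=t-s\le\tau_0$. Set $E=\int_s^t|p_r|^qdr$ and $\nu=\int_s^t(1+\lambda N(r))dr$. Then
\begin{equation}\label{E1}
|x_r-x_t|^{q'}\le C\tau^k(E+\tau\omega(x_t))\quad\text{for }r\in[s,t].
\end{equation}
For $a,y\in K/2$,
\begin{equation}\label{E2}
\begin{aligned}
\la p_t,x_t-y\ra\ge{}&e^{-\lambda\tau}\la p_s,x_s-a\ra+cE-C\tau^{-k}|y-a|^{q'}\\
&-C\tau\omega(x_t)-C\nu(\omega(a)+\omega(y)).
\end{aligned}
\end{equation}
If $K$ is compact, $a\in K/2$ and $y\in K$, then
\begin{equation}\label{E3}
\la p_t,x_t-y\ra\ge e^{-\lambda\tau}\la p_s,x_s-a\ra-C\tau^{-k}-C\nu.
\end{equation}
The constants do not depend on the solution.
\end{Lemma}
\begin{proof}
H\"older's inequality gives $|x_r-x_t|^{q'}\le C\tau^k(E+\tau\sup\omega(x))$, and (\ref{E1}) follows for $\tau_0$ small.

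For (\ref{E2}), use (\ref{char}) with the affine path from $a$ to $y$. By (\ref{H2}), (\ref{jump}) and Young's inequality, the bracket in the integral is at least
\[
c|p_r|^q-C|\dot y_r|^{q'}-C\omega(x_r)-C(1+\lambda N(r))\omega(y_r).
\]
By (\ref{E1}), $\int_s^t\omega(x_r)dr\le C\tau\omega(x_t)+C\tau^{k+1}E$, and the last term is absorbed.

For (\ref{E3}), recall that $-F(\cdot,0)$ is continuous and takes its values in the tangent cone. Nagumo's theorem \cite{ac} gives $z:[s,t]\to K$ with $\dot z=F(z,0)$ and $z_t=y$. Take $y_r=\sigma_ra+(1-\sigma_r)z_r$, where $\sigma_r=((t-r)/\tau)^{q'}$. We have $|\dot\sigma|=q'\sigma^{1/q}/\tau$. Using (\ref{H2}) at $a$ and (\ref{H1}) at $z_r$, the terms in $F(z,0)$ cancel, and
\[
H(y_r;x_r,p_r)-\la p_r,\dot y_r\ra\ge c\sigma_r|p_r|^q-C\tau^{-1}\sigma_r^{1/q}|p_r|-C\ge-C\tau^{-q'}.\qedhere
\]
\end{proof}

We deduce a regularizing effect. It plays the role of the gradient estimate of \cite[Theorem 1]{bll}, which is not available under our assumptions.

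\begin{Theorem}\label{reg}
There are $\tau_1,C>0$ such that, if $U$ is a solution on $[s,t]$ with $0<t-s\le\tau_1$ and $|J_r0|\le\rho$ on $[s,t]$, then
\[
N(t)\le C(t-s)^{-k}.
\]
\end{Theorem}
\begin{proof}
Let $a=J_s0$. Since $-a\in U(s,a)$, monotonicity gives
\begin{equation}\label{anchor}
\la p_s,x_s-a\ra\ge-\la a,x_s-a\ra\ge-|x_s|.
\end{equation}
We have $|x_s|\le\frac12\omega(x_t)+C+|x_s-x_t|^{q'}$. So for $\tau_1$ small, (\ref{E1}) and (\ref{E2}) yield
\begin{equation}\label{E4}
\la p,y-x\ra\le\omega(x)+C\tau^{-k}|y-a|^{q'}+C(1+\nu)\omega(y)
\end{equation}
for $p\in U(t,x)$ and $y\in K/2$. Using (\ref{E4}) if $K=\R^d$, and (\ref{E3}) otherwise, we obtain
\[
N(t)\le C(t-s)^{-k}+C\int_s^tN.
\]
The same holds on every subinterval. The number $\Lambda=\sup_{s<r\le t}(r-s)^kN(r)$ is finite, and the inequality on $[(s+r)/2,r]$ gives $\Lambda\le C+C\tau_1\Lambda$. We conclude by taking $\tau_1$ small.
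\end{proof}

\section{Planning problem master equation}
\subsection{Statement of the problem}
A characteristic describes the population between two jumps. There are finitely many jumps, so the constraint is met if the characteristics end at the target.

\begin{Def}\label{defplan}
A planning solution is a solution $U$ on $(0,\infty)$ such that
\begin{enumerate}
\item[(i)] $U(t)\to A_{x_0}$ in the sense of graphs as $t\to0$, that is, $J_t\zeta\to x_0$ for all $\zeta$;
\item[(ii)] each point of the graph is the endpoint of a characteristic with $x_r\to x_0$ as $r\to0$.
\end{enumerate}
\end{Def}

We penalize the constraint with operators $A^\epsilon\in\mathcal M$ such that, for some $L\ge1$ independent of $\epsilon$,
\begin{equation}\label{pen}
\epsilon^k\la p,x-y\ra\ge L^{-1}|x|^{q'}-L|y|^{q'}-L\epsilon\quad\text{for }p\in A^\epsilon(x),\ y\in K.
\end{equation}
The basic example is $A^\epsilon(x)=\epsilon^{-k}|x|^{q'-2}x+\partial I_K(x)$. Let $U_\epsilon$ be the solution on $[\epsilon,\infty)$ with $U_\epsilon(\epsilon)=A^\epsilon$. For $q=2$ and $K=\R^d$, the basic example gives the penalized solution of \cite{bll}, shifted in time by $\epsilon$.

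\subsection{The limit master equation}
Let $\bar k=\min(k,1)$.

\begin{Theorem}\label{exist}
Let $q>1$. Every sequence $\epsilon\to0$ has a subsequence along which $U_\epsilon$ converges to a planning solution $U$. All the characteristics of $U$ tend to $x_0$. Moreover, there are $\eta,t_0>0$ such that, for $t\le t_0$ and $p\in U(t,x)$,
\begin{equation}\label{rates}
N(t)\le Ct^{-k},\qquad t^k\la p,x-x_0\ra\ge\eta|x-x_0|^{q'}-Ct^{\bar k}.
\end{equation}
\end{Theorem}
\begin{proof}
We first prove (\ref{rates}) for $U_\epsilon$ on $[2\epsilon,t_0]$, uniformly for $\epsilon$ small. For $\eta\le1/L$ to be chosen, set
\[
R(t)=\sup\{(\eta|x|^{q'}-t^k\la p,x\ra)_+: p\in U_\epsilon(t,x)\}.
\]
Then $R(\epsilon)\le L\epsilon$ and $\eta|J_t0|^{q'}\le R(t)$. In particular $|J_\epsilon0|\le\rho$ for $\epsilon$ small. Since $M(A^\epsilon)\le C\epsilon^{-k}$, Proposition \ref{cauchy} gives $N(r)\le C_0r^{-k}$ on $[\epsilon,4\epsilon]$. We take $C_0$ larger than $2^k$ times the constant of Theorem \ref{reg}.

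\emph{Step 1.} Let $\epsilon\le s\le t/2$ and $t\le t_0$. Assume that $|J_s0|\le\rho$ and that $N(r)\le C_0r^{-k}$ on $[s,t]$. We claim that, if $\eta$ and then $t_0$ are small,
\begin{equation}\label{step}
R(t)\le C_1R(s)+C_1(t/s)^kt^{\bar k}.
\end{equation}
Let $a=J_s0$ and $\sigma=(2s/t)^k\le1$. We combine the definition of $R(s)$, with weight $\sigma$, and (\ref{anchor}), with weight $1-\sigma$. Along any characteristic, this gives
\[
t^k\la p_s,x_s-(1-\sigma)a\ra\ge2^k(\eta|x_s|^{q'}-R(s))-t^k|x_s|.
\]
Apply (\ref{E2}) with the points $(1-\sigma)a$ and $0$, and bound $E$ from below by (\ref{E1}). Suppose that $e^{-\lambda t_0}\ge2^{-k/2}$. As $\nu\le Cts^{-k}$ and $\eta|a|^{q'}\le R(s)$, we get
\begin{align*}
t^k\la p_t,x_t\ra\ge{}&2^{k/2}\eta|x_s|^{q'}+c|x_t-x_s|^{q'}-C_\eta R(s)-C(t/s)^kt\\
&-Ct^k\big(1+|x_t|^{q'}+|x_t-x_s|^{q'}\big).
\end{align*}
Now $|x_t|^{q'}\le2^{k/4}|x_s|^{q'}+C|x_t-x_s|^{q'}$. So for $\eta$ small, the first two terms on the right exceed $2^{k/4}\eta|x_t|^{q'}+\frac c2|x_t-x_s|^{q'}$. For $t_0$ small, the excess over $\eta|x_t|^{q'}$ absorbs the last line, up to $Ct^k$. This proves (\ref{step}).

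\emph{Step 2.} By (\ref{step}) with $s=\epsilon$, we have $|J_{2\epsilon}0|<\rho$ for $\epsilon$ small. Let $t_*\le t_0\le\tau_1$ be the largest time such that $|J_r0|\le\rho$ on $[2\epsilon,t_*]$. By Theorem \ref{reg} and the choice of $C_0$, $N(r)\le C_0r^{-k}$ on $[\epsilon,t_*]$.

Fix $\kappa\ge2$ with $C_1\kappa^{-\bar k}\le1/2$. For $t\in[2\epsilon,t_*]$, we use (\ref{step}) with $s=\epsilon$ if $t\le2\kappa\epsilon$, and with $s=t/\kappa$ otherwise. By induction,
\[
R(t)\le C_2t^{\bar k}\quad\text{on }[2\epsilon,t_*],\qquad C_2=C_1L+2C_1(2\kappa)^k.
\]
We reduce $t_0$ so that $C_2t_0^{\bar k}<\eta\rho^{q'}$ and $\eta t_0^{-k}\ge1$. Then $|J_{t_*}0|<\rho$, and by continuity $t_*=t_0$.

\emph{Step 3.} The quantities $M(U_\epsilon(t_0))$ are bounded. This is clear if $K$ is compact. If $K=\R^d$, it follows from (\ref{rates}) and $2\la p,y-x\ra=\la p,2y-x\ra-\la p,x\ra$. Proposition \ref{cauchy} then bounds $N$ for $t\ge t_0$, and Lemma \ref{compact} gives a limit $U$ on $(0,\infty)$ which satisfies (\ref{rates}).

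For $x=J_t\zeta$ and $p=\zeta-x$, we have $\la p,x\ra\le|\zeta|^2/4$. So (\ref{rates}) implies $J_t\zeta\to0$. Finally, consider any characteristic and fix a small $t$. By (\ref{E2}) with $a=y=0$,
\[
\la p_s,x_s\ra\le C\Big(1+\int_s^tr^{-k}dr\Big)=o(s^{-k}).
\]
So (\ref{rates}) implies $x_s\to0$.
\end{proof}

\begin{Theorem}\label{unique}
Assume that $q>\phi$ or that $\lambda=0$. Then the planning solution is unique, and it is the limit of the whole family $(U_\epsilon)$.
\end{Theorem}
\begin{proof}
Let $U$ and $U'$ be planning solutions. By (i) and Theorem \ref{reg}, both satisfy $N(t)\le Ct^{-k}$ for $t\le t_0$, with $t_0$ small. We only use characteristics which tend to $0$. Note that
\begin{equation}\label{phi}
q>\phi\iff k-1<1/q.
\end{equation}

\emph{Step 1: the energy is finite.} The constants in this step depend on the characteristic. Let $0<\theta<\rho/2$. For $r$ small, we have $|x_r|\le\theta$ and $|J_{r/2}0|\le\theta$. Then (\ref{E4}) on $[r/2,r]$, with $y=x_r+\theta p_r/|p_r|$, gives
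\[
\theta|p_r|\le Cr^{-k}\theta^{q'}+C(1+r^{1-k}),
\]
where $C$ does not depend on $\theta$. Hence $|p_r|=o(r^{-k})$, that is, $|p_r|^{q-1}=o(1/r)$. By (\ref{ode}) and Lemmas \ref{lemH} and \ref{lemA}, as $r\to0$,
\[
|\dot p_r|\le o(1)|p_r|/r+C+C\lambda r^{-k}.
\]
Choose $\beta\in(0,1/q)$, with $\beta>k-1$ if $\lambda>0$. This is possible by (\ref{phi}). For $r$ small,
\[
\frac d{dr}\big(r^\beta|p_r|\big)\ge-Cr^\beta-C\lambda r^{\beta-k},
\]
and the right side is integrable at $0$. Therefore $|p_r|\le Cr^{-\beta}$ and $|x_r|\le Cr^{1-\beta(q-1)}$.

It follows that $\int_0|p_r|^qdr<\infty$. It also follows that $|p_r||x'_r|\to0$ for any two such characteristics. Letting $s\to0$ in (\ref{double}), we get
\begin{equation}\label{W}
-e^{\lambda t}\la p_t-p'_t,x_t-x'_t\ra\le\lambda\int_0^te^{\lambda r}(D_r)_-\,dr.
\end{equation}
If $\lambda=0$, this proves that $U=U'$. From now on $q>\phi$.

\emph{Step 2: a uniform rate.} We claim that, for $r\le t\le t_0$ and with $C$ independent of the characteristic,
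\begin{equation}\label{rate}
|x_r|^{q'}\le C(r/t)^k\omega(x_t).
\end{equation}
For $r\ge t/2$, this is trivial if $K$ is compact, and it follows from $|\dot x|\le C(1+|x|)/t$ if $K=\R^d$.

Let now $r\le t/2$, and set $E=\int_0^{t/2}|p|^q$. As $x$ tends to $0$, H\"older's inequality gives, for $t_0$ small,
\begin{equation}\label{holder}
|x_r|^{q'}\le Cr^k(1+E).
\end{equation}
Next, (\ref{E2}) or (\ref{E3}) on $[t/2,t]$, with $a=0$ and $y=x_t$, gives $\la p_{t/2},x_{t/2}\ra\le Ct^{-k}\omega(x_t)$. By monotonicity and Lemma \ref{lemA} at the point $T0$, we have $U(r)[Tx_r,T0]\ge-Cr^{-k}|x_r|$. We use (\ref{char}) on $[s,t/2]$ with $y=0$, and let $s\to0$. With (\ref{H2}) and (\ref{holder}), we obtain
\[
cE\le Ct^{-k}\omega(x_t)+Ct^{k+1}E+C(1+E)^{1/q'}\int_0^tr^{1/q-k}dr.
\]
The integral is finite by (\ref{phi}), and $E$ is finite by Step 1. Hence $E\le Ct^{-k}\omega(x_t)$, and (\ref{holder}) gives (\ref{rate}).

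\emph{Step 3: conclusion.} Set $\Omega=\omega(x_t)+\omega(x'_t)$. If $|x_r|,|x'_r|\le\rho$, Lemma \ref{lemA} gives $(D_r)_-\le Cr^{-k}|x_r-x'_r|$. Otherwise, (\ref{jump}) gives $(D_r)_-\le Cr^{-k}(|x_r|^{q'}+|x'_r|^{q'})$. In both cases, by (\ref{rate}) and since $k\ge1/q$,
\[
(D_r)_-\le Cr^{-k}(r/t)^{1/q}\,\Omega.
\]
With $m$ as in (\ref{defm}), we deduce from (\ref{W}) that $m(t)\le Ct^{1-k}$. As $k<2$, the function $m$ is integrable at $0$.

On the other hand, (\ref{rate}) also gives $(D_r)_-\le Cm(r)\Omega$. So (\ref{W}) implies $m(t)\le C\int_0^tm$. By Gronwall's lemma, $m=0$ on $(0,t_0]$, and $U=U'$ by Proposition \ref{cauchy}. The convergence of the whole family follows from Theorem \ref{exist}.
\end{proof}

In particular, under the assumptions of \cite{bll}, the limit of the penalized problems considered there is the unique planning solution.

\subsection{Links with the induced trajectories}
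We now examine whether (i) implies (ii) in Definition \ref{defplan}.

\begin{Theorem}\label{graph}
If $q>2$ or $\lambda=0$, every solution on $(0,\infty)$ which satisfies (i) is the planning solution.

This fails for $q=2$. Let $K=\R^2$, $F=p$, $G=0$, $\lambda=1$, $T(u,v)=(\frac32+\frac u4,-1)$ and $x_0=(3,0)$. There is a locally Lipschitz solution, monotone and $1/t$-Lipschitz in $x$, which satisfies (i) and is not the planning solution.
\end{Theorem}
\begin{proof}
Let $q>2$ or $\lambda=0$. By Theorem \ref{reg}, $\lambda N$ is integrable at $0$. Fix a characteristic and a small $t$. Let $\zeta\in\R^d$ and $a_s=J_s\zeta$, which tends to $0$. For $s$ small, monotonicity and (\ref{E2}) with $y=0$ give
\[
\la\zeta-a_s,x_s-a_s\ra\le\la p_s,x_s-a_s\ra\le C,
\]
with $C$ independent of $\zeta$. Taking for $\zeta$ large positive and negative multiples of the basis vectors, we get $x_s\to0$. So (ii) holds.

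We turn to the example. We write $x=(u,v)$, $e_1=(1,0)$ and $\ell=\log(1/t)$. Let $\varepsilon(t)=\log\ell/(t\ell^2)$, which is integrable at $0$. Equation (\ref{me}) for $U=\nabla V$ says that
\[
\mathcal LV:=\partial_tV+\tfrac12|\nabla V|^2+V-V(t,Tx)
\]
does not depend on $x$. The idea is to impose a whole triangle as the target, and to let the noise create a linear term which diverges slowly and selects one of its vertices.

\emph{Step 1: a solution without noise.} Let $\Theta$ be the closed triangle with vertices $(1,0)$, $(3,0)$, $(2,1)$. Let $\psi_0=ve^{u/v}$ on $\Theta\cap\{v>0\}$, and $\psi_0=+\infty$ elsewhere. This function is convex, nonnegative and lower semicontinuous. Its Moreau envelope
\[
\psi(t,x)=\min_y\Big(\psi_0(y)+\frac{|x-y|^2}{2t}\Big)
\]
is $C^1$, is convex in $x$, has a $1/t$-Lipschitz gradient, and solves $\partial_t\psi+\frac12|\nabla\psi|^2=0$. For $t\le1$, it lies between $\dist(x,\Theta)^2/2t$ and $C(1+|x|^2)/t$.

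Let $x=(w,-1)$ with $w\in[\frac32,\frac52]$. As $t\to0$, the minimizer $(u',v')$ tends to $(w,0)$, uniformly in $w$. Since $v'>0$, it is interior to $\Theta$ for $t$ small. With $\varrho=u'/v'$, which tends to $\infty$, the optimality conditions read
\[
\partial_u\psi(t,x)=e^\varrho,\qquad t(\varrho-1)e^\varrho=1+v'=1+O(1/\varrho).
\]
Hence $\varrho=\ell+O(\log\ell)$, and
\begin{equation}\label{slope}
\partial_u\psi(t,(w,-1))=\frac1{t\ell}+O(\varepsilon(t)).
\end{equation}

\emph{Step 2: barriers.} For $t$ small, set
\[
b(t)=\tfrac14\log\ell,\qquad B(t)=\int_0^tb,\qquad\Psi(t,x)=\psi(t,x+B(t)e_1),\qquad\bar V=\Psi-b(t)u.
\]
A direct computation gives
\[
\partial_t\bar V+\tfrac12|\nabla\bar V|^2=\frac u{4t\ell}+\frac{b^2}2,\qquad\partial_t\Psi+\nabla\bar V\cdot\nabla\Psi=\tfrac12|\nabla\Psi|^2.
\]
Let $\kappa(t)=\Psi(t,T(2,0))-1/(2t\ell)$. We claim that
\[
|\mathcal L\bar V+\kappa|\le C(\varepsilon+\Psi),\qquad t\Psi(t,Tx)\le C(1+t\Psi).
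\]
For $u\in[\frac12,\frac72]$, the first bound follows from (\ref{slope}). For the other values of $u$, we have $\Psi\ge c(1+u^2)/t$, and all the terms other than $\Psi$ are $O((1+u^2)/t)$. The second bound follows from $t\Psi(t,Tx)\le C(1+u^2)$.

Set $V^\pm=\bar V\pm\Lambda(t\Psi+\int_0^t\varepsilon)$. Then
\[
\pm(\mathcal LV^\pm+\kappa)\ge-C(\varepsilon+\Psi)+\Lambda\big(\varepsilon+\Psi-C(1+t\Psi)\big)+\tfrac12\Lambda t(1-\Lambda t)|\nabla\Psi|^2.
\]
This is nonnegative if $\Lambda$ is large and $t\le t_1$, where $t_1\le1/(2\Lambda)$ is small.

\emph{Step 3: construction.} For $s<t_1$, let $U_s$ be the solution with $U_s(s)=\nabla\bar V(s)$. In the scheme of Proposition \ref{cauchy}, suppose that $A^n$ is the gradient of a convex function and is $1/t$-Lipschitz. The same is true of $B^n$, as $\|S\|\le1$. Then $A^{n+1}=((B^n)^{-1}+h(1+\delta)Id)^{-1}$ is the gradient of a convex function and is $1/(t+h)$-Lipschitz. So $U_s(t)$ is a $1/t$-Lipschitz gradient.

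By (\ref{ode}), $U_s$ is also locally Lipschitz in time, and it solves (\ref{me}) almost everywhere. Adjusting a function of time, we can write $U_s=\nabla V_s$ on $[s,t_1]$, where $V_s$ is $C^1$, $\mathcal LV_s=-\kappa$ and $V_s(s)=\bar V(s)$.

The functions $Z=\pm(V^\pm-V_s)$ have quadratic growth and are nonnegative at time $s$. They satisfy
\[
\partial_tZ+\tfrac12(\nabla V^\pm+\nabla V_s)\cdot\nabla Z+Z-Z(t,Tx)\ge0,
\]
with a drift of linear growth. For $C$ large and any $\theta>0$, the function $Z+\theta e^{Ct}(1+|x|^4)$ satisfies the strict inequality, so it cannot have a first zero. Hence $V^-\le V_s\le V^+$ on $[s,t_1]$.

By convexity, this bounds $M(U_s(t))$ locally in $(0,t_1]$, uniformly in $s$. Proposition \ref{cauchy} and Lemma \ref{compact} give, as $s\to0$, a solution $U$ on $(0,\infty)$ which is $1/t$-Lipschitz in $x$. For $t\le t_1$, it is the gradient of a convex function $V$ such that
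\begin{equation}\label{sandwich}
\tfrac12\Psi-C\le V+bu\le\tfrac32\Psi+C.
\end{equation}

\emph{Step 4: behavior at $t=0$.} The point $J_t\zeta=(u_t,v_t)$ minimizes $V(t,x)+\frac12|x-\zeta|^2$. We compare it with $y-Be_1$, where $y=(y_1,y_2)$ is interior to $\Theta$. By (\ref{sandwich}),
\[
\frac1{4t}\dist(J_t\zeta+Be_1,\Theta)^2\le b(t)(u_t-y_1)+C_{y,\zeta}.
\]
As $tb\to0$, the distance tends to $0$. As $b\to\infty$, we get $\liminf u_t\ge y_1$. Letting $y_1\to3$, we find $J_t\zeta\to x_0$, which is (i).

Finally, if $x$ is interior to $\Theta$, then (\ref{sandwich}) and convexity give $|U(t,x)|=O(\log\ell)$. This is incompatible with (\ref{rates}), so $U$ is not the planning solution.
\end{proof}

\section{Non-uniqueness below the golden ratio}
In this section $1<q\le\phi$. We set $\alpha=q-1=1/k$ and $\gamma=k-1$. The condition $q\le\phi$ means that $\gamma\ge\alpha$, and it implies $\gamma>1/2$. We identify $\R^3$ with $\R\times\C$. We shall build two trajectories which reach the target while spiralling around each other, with $\la p-p',x-x'\ra$ staying negative.

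\subsection{A family of monotone maps}
We first construct coercive maps which are almost skew-symmetric along a rotating segment. Let $\Sigma=[-\frac14,\frac14]\subset\C$.

\begin{Lemma}\label{maps}
Let $g:\R\to\R$ be odd, continuous and $C^1$ away from $0$, with $c|a|^{\alpha-1}\le g'(a)\le C|a|^{\alpha-1}$. Let $\vartheta:(0,\infty)\to\R$ and $\beta:(0,\infty)\to\C$ be $C^1$. Assume that $a\vartheta'$, $\beta$ and $a\beta'$ are bounded, that $\re\beta>0$, and that $|a\re\beta'|\le C\re\beta$.

For every small $\mu>0$, there is a continuous, strictly monotone map $\mathcal F$ of $\R\times\C$ such that $|\mathcal F(p)|\le C|p|^\alpha$, $\la\mathcal F(p),p\ra\ge c|p|^q$, and
\begin{equation}\label{prescribed}
\mathcal F(a,\pi)=\big(g(a),\,\mu\beta(|a|)|a|^{\alpha-1}\pi\big)\quad\text{if }a\ne0\text{ and }\pi\in|a|e^{i\vartheta(|a|)}\Sigma.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\chi(z)$ be a smooth cutoff, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$. Choose $Q_0$ with $Q_0'(s)=(s-\frac14)_+^2$ on $[0,\frac12]$ and $Q_0'(s)=s^\alpha$ for $s\ge1$, smooth with $Q_0''>0$ on $(\frac14,\infty)$. For $z=z_1+iz_2$, set
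\[
Q(z)=Q_0(|z|)+\kappa\chi(z)z_2^2(1+z_1^2).
\]
For $|z|\le\frac12$, the Hessian of $z_2^2(1+z_1^2)$ in the direction $w=w_1+iw_2$ is
\[
2z_2^2w_1^2+8z_1z_2w_1w_2+2(1+z_1^2)w_2^2\ge c(z_2^2w_1^2+w_2^2).
\]
In the same region, the Hessian of $Q_0(|z|)$ is at least $(|z|-\frac14)_+^2|w|^2$. Let $d(z)=\dist(z,\Sigma)$, so that $d(z)\le|z_2|+(|z|-\frac14)_+$. For $\kappa>0$ small, we conclude that $\la D^2Q\,w,w\ra\ge c(d^2w_1^2+w_2^2)$ on $\{|z|\le1\}$. On $\Sigma$, the gradient of $Q$ and the first row of $D^2Q$ vanish.

Let $\Phi(z)=\nabla Q(z)+\mu'\beta\chi(z)z$, where $\beta$ and $\vartheta$ are evaluated at $|a|$. For $\mu'>0$ small and $|z|\le1$,
\begin{equation}\label{Phi}
\la D\Phi\,w,w\ra\ge c\big((d^2+\mu'\re\beta)w_1^2+w_2^2\big).
\end{equation}
For $\sigma>0$ to be chosen and $a\ne0$, we define
\[
f(a,\pi)=|a|^\alpha e^{i\vartheta}\Phi(z),\qquad z=e^{-i\vartheta}\pi/|a|,\qquad\mathcal F=(g(a),\sigma f).
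\]
If $|\pi|\ge|a|$, then $f=|\pi|^{\alpha-1}\pi$. So $\mathcal F$ extends continuously to $a=0$. The two growth bounds follow, since $\la f,\pi\ra\ge0$ everywhere. Property (\ref{prescribed}) holds with $\mu=\sigma\mu'$.

For $a>0$, we have $\partial_af=a^{\alpha-1}e^{i\vartheta}\Xi$, where
\[
\Xi=\alpha\Phi-D\Phi\,z+a\vartheta'\big(i\Phi-D\Phi\,(iz)\big)+\mu'a\beta'\chi z.
\]
This function vanishes for $|z|\ge1$, and it is bounded and Lipschitz in $z$, uniformly in $a$ and $\mu'$. On $\Sigma$, its real part is $\mu'z((\alpha-1)\re\beta+a\re\beta')$. Hence $|\re\Xi|\le C(d+\mu'\re\beta)$, and (\ref{Phi}) gives $\la\Xi,w\ra^2\le C\la D\Phi\,w,w\ra$. The quadratic form of $D\mathcal F$ at the vector $(s,e^{i\vartheta}w)$ is
\[
g'(a)s^2+\sigma a^{\alpha-1}\big(s\la\Xi,w\ra+\la D\Phi\,w,w\ra\big).
\]
It is therefore positive definite if $\sigma$ is small, independently of $\mu'$. The case $a<0$ is symmetric. So $\mathcal F$ is strictly monotone along every segment not contained in $\{a=0\}$. On $\{a=0\}$, it equals $(0,\sigma|\pi|^{\alpha-1}\pi)$, which is strictly monotone too.
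\end{proof}

\subsection{Two solutions}
\begin{Theorem}\label{golden}
For every $q\in(1,\phi]$, there are data satisfying the standing assumptions, with $K=\R^6$, $\lambda=1$ and $F(x,\cdot)$ strictly monotone, for which there are two different planning solutions. Both are continuous functions.
\end{Theorem}
\begin{proof}
We write $x=(x^1,x^2)$ and $p=(p^1,p^2)$ in $\R^3\times\R^3$, and $e=(1,0)\in\R\times\C$. With two maps $F_1,F_2$ as in Lemma \ref{maps}, to be chosen, we take $x_0=0$ and
\[
G(x,p)=p,\qquad F(x,p)=(F_1(p^1),F_2(p^2))-x,\qquad Tx=(0,x^1+e).
\]
The standing assumptions hold. By Proposition \ref{consist}, every solution is a continuous function. Let $\theta(t)=1-e^{-t}$, and consider the system in $\R^3\times\R^3$
\begin{equation}\label{sys}
\dot X+X=F_1(P),\qquad F_2(\dot P)=\frac{X+e}{\theta(t)}.
\end{equation}

\emph{Step 1: solutions of (\ref{sys}) lie on planning solutions.} Let $(X,P)$ solve (\ref{sys}) on $(0,t_1]$, with $X_t=O(t^\alpha)$ and $P_t=O(t^{1-k})$. The map $F_2$ is a homeomorphism, and we set $V(t,y)=F_2^{-1}(y/\theta(t))$. Define
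\[
A^\epsilon(x)=\Big(P_\epsilon+\epsilon^{-k}|x^1-X_\epsilon|^{q'-2}(x^1-X_\epsilon),\ V(\epsilon,x^2)\Big).
\]
Let us check (\ref{pen}). The first component, multiplied by $\epsilon^k$, is the gradient of a convex function which lies between $c|x^1|^{q'}-C\epsilon$ and $C|x^1|^{q'}+C\epsilon$. For the second one, if $x^2=\theta F_2(p^2)$, then $|x^2|^{q'}\le C\theta^{q'}|p^2|^q$, and so
\[
\la p^2,x^2-y^2\ra\ge c\theta|p^2|^q-C\theta^{-k}|y^2|^{q'}\ge\theta^{-k}\big(c|x^2|^{q'}-C|y^2|^{q'}\big).
\]
These two bounds give (\ref{pen}).

The scheme of Proposition \ref{cauchy} preserves product operators, so $U_\epsilon(t,x)=(U^1(t,x^1),U^2(t,x^2))$. By (\ref{ode}), along a characteristic $p^2$ is constant and $\dot x^2+x^2=F_2(p^2)$. Hence $x^2_t=\theta(t)F_2(p^2)$, that is, $U^2=V$. Then $\dot p^1=V(t,x^1+e)$, so $(x^1,p^1)$ solves (\ref{sys}).

As $F_1$ and $V(t,\cdot)$ are monotone, $e^t\la p^1_t-P_t,x^1_t-X_t\ra$ is nondecreasing. It is nonnegative at $t=\epsilon$. By maximality, $U^1(t,X_t)=P_t$ on $[\epsilon,t_1]$. Theorem \ref{exist} then gives a planning solution whose first component at $(t,X_t,x^2)$ equals $P_t$, for all $t\le t_1$ and all $x^2$.

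\emph{Step 2: two solutions of (\ref{sys}).} Let $\xi_0=-i/(\gamma+i)$ and $\xi_1=1+i(\gamma+\frac12)$. Then
\[
\re\xi_0=-\frac1{1+\gamma^2},\qquad\re\big((\gamma+1+i)\xi_1\big)=\frac12,\qquad\re\big((\gamma+i)\xi_1\big)=-\frac12.
\]
With $\delta=1/10$, set
\[
\xi_t=\mu t^{\gamma+i}(\xi_0+\xi_1t),\qquad\pi_t=\delta t^{-\gamma+i},
\]
and
\[
X_t=e^{-t}(-t^\alpha,\xi_t),\quad P_t=(-t^{-\gamma},\pi_t),\qquad X'_t=e^{-t}(-t^\alpha,0),\quad P'_t=(-t^{-\gamma},0).
\]
Both curves have the size required in Step 1, because $\gamma\ge\alpha$.

To define $F_1$, we set, for $a=t^{-\gamma}$ and $t$ small,
\[
g_1(a)=\alpha e^{-t}a^\alpha,\quad\vartheta_1(a)=\log t,\quad\beta_1(a)=\delta^{-1}e^{-t}t^{\gamma-\alpha}\big(-i+(\gamma+1+i)\xi_1t\big).
\]
To define $F_2$, we set, for $a=\gamma t^{-k}$ and $t$ small,
\[
g_2(a)=\frac{1-e^{-t}t^\alpha}{\theta(t)},\qquad\vartheta_2(a)=\log t+\arg(i-\gamma),
\]
\[
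\beta_2(a)=\frac{\gamma^{1-\alpha}}{\delta(1+\gamma^2)}\,\frac{te^{-t}}{\theta(t)}\,t^\gamma\big(i-(\gamma+i)\xi_1t\big).
\]
In both cases $a\partial_a$ is a constant multiple of $t\partial_t$, and $\re\beta_j$ is a power of $t$ times a function which is smooth and positive up to $t=0$. Also $g_j'(a)/a^{\alpha-1}$ has a positive limit as $a\to\infty$. So the assumptions of Lemma \ref{maps} hold for large $a$. The boundedness of $\beta_1$ is exactly the condition $\gamma\ge\alpha$. We extend these functions to all $a$ so that the assumptions remain true, and we let $F_1,F_2$ be the resulting maps, for a common small $\mu$.

We have $\dot P_t=(\gamma t^{-k},\delta(i-\gamma)t^{-k+i})$, and $\delta|i-\gamma|/\gamma<\frac14$. So (\ref{prescribed}) applies to $F_1$ at $P_t$ and $P'_t$, and to $F_2$ at $\dot P_t$ and $\dot P'_t$. Using $\gamma\alpha=1-\alpha$ and $k(1-\alpha)=\gamma$, it gives
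\[
F_1(P_t)=e^{-t}(-\alpha t^{\alpha-1},\dot\xi_t),\qquad F_2(\dot P_t)=\theta(t)^{-1}(1-e^{-t}t^\alpha,\,e^{-t}\xi_t).
\]
The same formulas hold for $P'$ with $\xi$ replaced by $0$. Thus $(X,P)$ and $(X',P')$ both solve (\ref{sys}) for $t$ small. Finally,
\[
\la P_t-P'_t,X_t-X'_t\ra=\mu\delta e^{-t}\Big(t-\frac1{1+\gamma^2}\Big)<0
\]
for $t$ small. The two curves cannot lie on the same monotone graph, so the planning solutions given by Step 1 are different.
\end{proof}

\section{A comment on the case of the simplex}
Consider a strongly connected directed graph on $\{1,\dots,n\}$. A player jumps along an edge at a rate $a\ge0$ of their choice, at the cost $a^{q'}/q'$. In state $i$ they also pay $f_i(x)$, where $f$ is continuous and monotone on the simplex $K$. Then
\[
H_i(p)=\frac1q\sum_{j:\,i\to j}(p_i-p_j)_+^q,\qquad F(x,p)=\sum_ix_i\nabla H_i(p),\qquad G_i(x,p)=f_i(x)-H_i(p).
\]
Let $T$ be the action on $K$ of a stochastic matrix with no zero column, and let the target $x_0$ charge every state. We work in the affine hull of $K$. Accordingly, $p$ and $G$ are taken modulo constant vectors, which do not affect the strategies.

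The standing assumptions hold. The monotonicity of $(G,F)$ follows from that of $f$ and from the convexity of the $H_i$. We have $F(x,0)=0$, and $T$ preserves the relative interior of $K$. Finally,
\[
\la F(x_0,p),p\ra=q\sum_i(x_0)_iH_i(p)
\]
is homogeneous of degree $q$, and it vanishes only for constant $p$ because the graph is strongly connected.

Hence this game has a planning solution for every $q>1$. It is unique if $q>\phi$, that is, if the exponent $q'$ of the cost is less than $\phi^2=2.618\ldots$; this includes quadratic costs. If every edge can be used in both directions, the solution is a continuous function inside the simplex, by Proposition \ref{consist}.

Theorem \ref{golden} concerns the general class of equations, and we do not know whether uniqueness fails in this particular game when $q\le\phi$. Targets on the boundary of $K$ are not covered by our results.

\end{document}
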